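\documentclass[onecolumn,preprintnumbers]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{When do the two root mean square radii determine the particle numbers
in a 2-species Bose-Einstein condensate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of the particle numbers $N_A$ and $N_B$ from the root mean
square radii $r_A$ and $r_B$ of an isotropically trapped two-species condensate.
Under the Thomas-Fermi approximation (TFA), a necessary and sufficient condition
for uniqueness is derived, covering the overlapping, shell and segregated phases.
When it fails, different particle numbers give the same radii. This happens only for
$r_B^2/r_A^2<7/3$, and one central column density removes the ambiguity. With the
kinetic energy included, we prove that the same condition governs large miscible
condensates. We also prove that, below an absolute threshold of the relative
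inter-species strength, the two radii determine the particle numbers however large
or small these are.
\end{abstract}

\maketitle

The density profiles of two-species Bose-Einstein condensates (2-BEC) have been
studied since the work of Ho and Shenoy \cite{ho} and the experiment of Myatt et
al.\ \cite{myatt}. Their Thomas-Fermi forms are known
\cite{tripp,polo,li,goldman}. Their convergence in the Thomas-Fermi limit has been
established for the coupled Gross-Pitaevskii equations (CGP) in
\cite{ans,gallo}. Particle numbers are harder to measure than cloud sizes, and He,
Liu and Bao \cite{he} proposed to infer them from the two root mean square radii.
They gave two formulae, valid under the TFA when both species occupy the trap
center. Kuopanportti et al.\ \cite{kuo} extended this solution to anisotropic traps
and used it to extract the inter-species strength. These works do not decide
whether the radii fix $N_A$ and $N_B$ uniquely, and we know of no result on this
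question for the CGP. Here we do the following.

(i) Under the TFA, we find all the couplings for which the inversion is unique. For
the other couplings we locate the ambiguous data and give a third observable that
resolves them. The ambiguity occurs even inside the domain of the formulae of
\cite{he}.

(ii) For large miscible clouds, we prove that the inverse problem for the CGP has
exactly as many solutions as under the TFA, apart from finitely many values of
$r_B/r_A$. We also bound the error of the TFA values.

(iii) For weak inter-species interaction, we prove uniqueness for the CGP with no
restriction on the particle numbers, atomic masses or trap frequencies.

We use the units of \cite{he}, namely $\hbar\omega$ and $\sqrt{\hbar/(m\omega)}$ for
a reference mass $m$ and frequency $\omega$. Species $S=A,B$ has density $n_S$ and
feels the trap $\gamma_Sr^2/2$, where $\gamma_S=m_S\omega_S^2/(m\omega^2)$. The
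contact strengths are $c_A>0$, $c_B>0$ and $c_{AB}$. Put
\begin{equation}
 s=r^2,\quad \rho_S=u_S^2=\frac{\gamma_Sn_S}{2},\quad
 \kappa_S=\frac{m}{m_S\gamma_S},\quad
 a=\frac{4c_A}{\gamma_A^2},\quad b=\frac{4c_B}{\gamma_B^2},\quad
 c=\frac{4c_{AB}}{\gamma_A\gamma_B}.
\end{equation}
The ground state (g.s.) minimizes
\begin{equation}
 E=\sum_S\int\left(\kappa_S|\nabla u_S|^2+s\rho_S\right)
 +\frac12\int\rho\cdot G\rho,\qquad
 G=\begin{pmatrix}a&c\\c&b\end{pmatrix},
 \label{E}
\end{equation}
at fixed $M_S=\int\rho_S=\gamma_SN_S/2>0$. Integrals are over $\mathbb R^3$ unless
a variable is shown. The TFA sets $\kappa_S=0$. The data are
\begin{equation}
 r_S^2=\frac1{M_S}\int s\rho_S,\qquad Q=\frac{r_B^2}{r_A^2}.
\end{equation}
A \emph{solution} of the inverse problem is a pair $(N_A,N_B)\in(0,\infty)^2$ whose
g.s.\ has the given radii.

We label the species so that $a\le b$, and assume $c>-\sqrt{ab}$ to avoid collapse.
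We exclude $a=b\le c$, for which the TFA does not select a unique g.s. For $c>a$,
define
\begin{equation}
 \bar c=\min(c,\sqrt{ab}),\qquad
 \mathcal D=(b-2\bar c)(\bar c-a)-a(b-\bar c).
 \label{D}
\end{equation}
We also use the shape factor $\chi_S=r_S^2\langle r^{-2}\rangle_S$, where the
average is over the normalized density. Note that $\langle r^{-2}\rangle_S$ is $2\pi$
times the central column density divided by $N_S$. Like the radii, $\chi_S$ can
therefore be read from an image without calibrating its absolute scale.

\medskip\noindent\textbf{Theorem 1.} \emph{Under the TFA, the radii determine the
particle numbers for all attainable data if and only if either $c\le a$, or $c>a$ and
$\mathcal D\ge0$. More precisely, for every $r_A>0$:}

(a) \emph{If $c<a$, there is exactly one solution for each $Q>0$. If $c=a$, there is
exactly one for $Q>7/5$ and none otherwise.}

(b) \emph{If $c>a$ and $\mathcal D\ge0$, there is exactly one solution for $Q>7/3$
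and none otherwise.}

(c) \emph{If $c>a$ and $\mathcal D<0$, the ratio $Q$ has a minimum $Q_{\min}<7/3$.
There is exactly one solution for $Q\ge7/3$, and there are at least two for
$Q_{\min}<Q<7/3$.}

(d) \emph{Whenever $c>a$, the pair $(r_B,\chi_B)$ determines $N_A$ and $N_B$.}
\medskip

The proof is in Appendix A, where eq.~(\ref{N}) gives the particle numbers in all the
phases with $c>a$. In the segregated case $c\ge\sqrt{ab}$ we have
$\mathcal D=a^2\beta(\beta-1)(\beta-3)$ with $\beta=\sqrt{b/a}$. The inversion is
then unique precisely when $b\ge9a$.

To compare with \cite{he}, let $c^2<ab$ and put $Y=(b-c)/\det G$ and $K=cY$. When both
species occupy the center and $A$ is the narrower one, the formulae of \cite{he} are
equivalent to
\begin{equation}
 Q=\frac{y^{7/2}-K}{y^{5/2}-K},\qquad
 M_A=\frac{8\pi Y}{15}\Big(\frac{7r_A^2}{3}\Big)^{5/2},\qquad
 \frac{M_B}{M_A}=\frac{y^{5/2}-K}{bY}.
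 \label{old}
\end{equation}
Here $y>\max(1,K)$ is the squared ratio of the outer edges of the two clouds.

Take $a:b:c=41:84:42$, so that $K=1.05$. The condition $Q=5/3$ reads
$y^{5/2}(5-3y)=2.1$. The left side crosses $2.1$ between $y=1.05$ and $1.06$, and
again between $1.30$ and $1.32$. Both roots are admissible. The two condensates have
the same $r_A$, $r_B$ and $N_A$, but their values of $N_B$ differ by a factor larger
than $8$.

We now restore the kinetic energy. Call $Q>0$ \emph{regular} if
$dQ/d(N_B/N_A)\neq0$ at every TFA solution, with the value $7/3$ excluded when $c>a$.
Appendix A shows that every $Q$ is regular if $c<a$, and every $Q\ne7/3$ is regular in
case (b). In case (c), all $Q>7/3$ and all but finitely many $Q<7/3$ are regular.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $c^2<ab$ and $c\neq a$. For each
compact set of regular ratios there are constants $R$ and $C$ with the following
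property. If $Q$ lies in this set and $r_A>R$, the solutions of the inverse problem
for the CGP are in one-to-one correspondence with those under the TFA. The relative
difference of corresponding particle numbers is at most $Cr_A^{-4/3}$.}
\medskip

The count runs over all positive particle numbers, including pairs in which one
species is too dilute for the TFA to apply. In particular, the ambiguity in case (c)
is a true property of the CGP. The proof, in Appendix B, shows that the linear
response converges along with the densities.

The last result needs no large parameter.

\medskip\noindent\textbf{Theorem 3.} \emph{There is an absolute constant $c_*>0$ such
that, if $|c|\le c_*\min(a,b)$, the map $(N_A,N_B)\mapsto(r_A,r_B)$ defined by the
g.s.\ of the CGP is one-to-one on all of $(0,\infty)^2$. The constant is independent
of the atomic masses, the trap frequencies and $b/a$.}
\medskip

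This is proved in Appendix C. No constant larger than $1$ is possible, because
$\mathcal D<0$ when $c$ is slightly above $a<b$, and Theorem 2 then gives
non-uniqueness.

In conclusion, the sign of $\mathcal D$ and the ratio $7/3$ decide when two radii
suffice to count the atoms. Theorem 1 removes the requirement of \cite{he} that both
species occupy the center. Theorems 2 and 3 go beyond the TFA, and Theorem 3 also
removes the requirement of large particle numbers. We have not evaluated $c_*$ or
$R$, and the exponent $4/3$ is not claimed to be optimal. The segregated case is
treated only under the TFA, which omits the interface energy.

\section*{Appendix A: The inverse problem under the TFA}

\emph{The profiles.} Suppose that, for some $\mu=(\mu_A,\mu_B)$ and almost every
$\mathbf r$, the vector $\rho(\mathbf r)$ is the unique minimizer of
\[
 \tfrac12\rho\cdot G\rho+\sum_S(s-\mu_S)\rho_S
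\]
over $\rho_A,\rho_B\ge0$. Integration shows that $\rho$ is the unique TFA g.s.\ with
its own particle numbers, with no symmetry assumed. For $c^2<ab$ this pointwise
condition is equivalent to
\begin{equation}
 \lambda_S\equiv s-\mu_S+(G\rho)_S\ge0,\qquad \lambda_S\rho_S=0.
 \label{KKT}
\end{equation}
The profiles below are the known ones \cite{tripp,polo,li,goldman}, in a
parametrization suited to the inversion. We write $t_+=\max(t,0)$ and use
\begin{equation}
 \int_0^\infty\sigma^{k+1/2}(t-\sigma)_+\,d\sigma=C_k\,t_+^{k+5/2},\qquad
 (C_{-1},C_0,C_1)=\Big(\frac43,\frac4{15},\frac4{35}\Big).
 \label{ramp}
\end{equation}

\emph{The case $c\le a$.} Here $K=1+b(c-a)/\det G\le1$. For $y=s_B/s_A\ge1$, the
profile
\[
 \rho_A=Y(s_A-s)_+,\qquad b\rho_B=(s_B-s)_+-K(s_A-s)_+
\]
satisfies eq.~(\ref{KKT}). Indeed, both $\lambda_S$ vanish for $s<s_A$ with suitable
$\mu$, and $\lambda_A$ increases beyond $s_A$ because $c<b$. Eq.~(\ref{ramp}) gives
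eq.~(\ref{old}).

The derivative $dQ/dy$ has the sign of $2y^{7/2}-K(7y-5)$. This is at least
$2y^{7/2}-7y+5$, which is positive for $y>1$ by convexity. It is also positive at
$y=1$ if $K<1$.

If $c=a$, then $K=1$. As $y$ increases, $M_B/M_A$ covers $(0,\infty)$ and $Q$ covers
$(7/5,\infty)$. If $c<a$, then $M_B/M_A$ covers $[(a-c)/(b-c),\infty)$ and $Q$ covers
$[1,\infty)$. Interchanging the species covers the remaining number ratios and
$Q\in(0,1]$. The overall scale is fixed by $r_A$. This proves (a).

\emph{The case $c>a$.} Put
\[
 p=\frac{\bar c(\bar c-a)}{a(b-\bar c)}\in(0,1],\qquad
 \xi_0=-\frac1p,\qquad \xi_2=\frac b{\bar c}-1>0.
\]
Let $F_A(\xi)$ equal $-\xi/a$ for $\xi<\xi_0$, fall linearly to zero on $[\xi_0,-1]$,
and vanish afterwards. Let $F_B$ be the triangular function with feet at $\xi_0$ and
$\xi_2$ and with height $1/\bar c$ at $\xi=-1$. For $c\ge\sqrt{ab}$ we have $p=1$, and
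both functions jump at $-1$. We claim that the ground states are
\begin{equation}
 \rho_S=\tau F_S(s/\tau-\theta),\qquad \tau>0,\quad\theta>1,
 \label{prof}
\end{equation}
with $\mu_A=\tau\theta$ and $\mu_B=\tau(\theta+\xi_2)$.

For $c^2<ab$, the functions
\[
 \lambda_A/\tau=\xi+aF_A+cF_B,\qquad \lambda_B/\tau=\xi-\xi_2+cF_A+bF_B
\]
vanish at $\xi_0$ and at $-1$, and hence between these points. For $\xi<\xi_0$,
$\lambda_A=0$ and $\lambda_B$ has the negative slope $1-c/a$. For $\xi>-1$, $\lambda_A$
increases, while $\lambda_B$ vanishes up to $\xi_2$ and then increases. So
eq.~(\ref{KKT}) holds.

For $c\ge\sqrt{ab}$, we have
$\rho\cdot G\rho\ge(\sqrt a\rho_A+\sqrt b\rho_B)^2$, with equality when one species
is absent. The pointwise minimizer thus contains only the species with the larger
value of $(\mu_S-s)_+/\sqrt{G_{SS}}$. The change occurs at $\xi=-1$, which gives
eq.~(\ref{prof}) again.

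Define
\[
 I_S^{(k)}(\theta)=\int_0^\infty\sigma^{k+1/2}F_S(\sigma-\theta)\,d\sigma .
\]
Then $M_S=2\pi\tau^{5/2}I_S^{(0)}$, $r_S^2=\tau I_S^{(1)}/I_S^{(0)}$, and
$\chi_S=I_S^{(1)}I_S^{(-1)}/(I_S^{(0)})^2$. The ratio $M_B/M_A$ tends to $\infty$ as
$\theta\to1$ and to $0$ as $\theta\to\infty$, so all particle numbers occur. Different
$(\theta,\tau)$ give different profiles and therefore, by uniqueness of the g.s.,
different particle numbers. This proves the claim.

The solutions of the inverse problem thus correspond to the roots $\theta$ of the first
equation in
\begin{equation}
 Q=\frac{I_B^{(1)}I_A^{(0)}}{I_B^{(0)}I_A^{(1)}},\qquad
 N_S=\frac{4\pi}{\gamma_S}\,r_A^5
 \bigg(\frac{I_A^{(0)}}{I_A^{(1)}}\bigg)^{5/2}I_S^{(0)}.
 \label{N}
\end{equation}
For $c^2<ab$, eq.~(\ref{ramp}) gives
\begin{align}
 I_A^{(k)}&=C_kY\big[(\theta-1)^{k+5/2}-p(\theta+\xi_0)_+^{k+5/2}\big],
 \label{IA}\\
 I_B^{(k)}&=\frac{C_k}{b}\big[(\theta+\xi_2)^{k+5/2}-K(\theta-1)^{k+5/2}
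 +(K-1)(\theta+\xi_0)_+^{k+5/2}\big].
 \label{IB}
\end{align}
The segregated values are the limits of these as $c\uparrow\sqrt{ab}$.

\emph{Monotonicity for $Q\ge7/3$.} Since $\theta$ only translates the profiles,
$dI_S^{(k)}/d\theta=(k+\frac12)I_S^{(k-1)}$ for $k=0,1$. Hence
\begin{equation}
 \frac{d\ln Q}{d\theta}=\frac{\tau}{2r_B^2}\big[(3-\chi_B)-Q(3-\chi_A)\big].
 \label{dQ}
\end{equation}
The Cauchy-Schwarz inequality gives $\chi_B>1$. With
$z=(\theta+\xi_0)_+/(\theta-1)$, eq.~(\ref{IA}) gives
\[
 \chi_A=\frac{15}{7}\,\frac{(1-pz^{7/2})(1-pz^{3/2})}{(1-pz^{5/2})^2}\le\frac{15}{7},
\]
because $z^{7/2}+z^{3/2}\ge2z^{5/2}$. The bound passes to the segregated limit. The
bracket in eq.~(\ref{dQ}) is therefore smaller than $2-6Q/7$, so
\begin{equation}
 dQ/d\theta<0\quad\text{whenever }Q\ge7/3.
 \label{mono}
\end{equation}
Consequently, no value $Q\ge7/3$ is taken twice.

\emph{The role of $\mathcal D$.} The centroid of the triangle $F_B$ is
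\[
 \bar\xi=\frac{\xi_0-1+\xi_2}{3}=\frac{\mathcal D}{3\bar c(\bar c-a)}.
\]
As $\theta\to1$, we have $Q\to\infty$. As $\theta\to\infty$, we have
$r_B^2/\tau=\theta+\bar\xi+O(\theta^{-1})$. Since $F_A$ differs from $(-\xi)_+/a$ only
on a bounded interval, $r_A^2/\tau=\frac37\theta\,[1+O(\theta^{-2})]$. Thus
\begin{equation}
 Q=\frac73\Big(1+\frac{\bar\xi}{\theta}+O(\theta^{-2})\Big).
 \label{asym}
\end{equation}
If $\mathcal D<0$, then $Q$ approaches $7/3$ from below. It has an interior minimum
and takes each value in $(Q_{\min},7/3)$ at least twice. With eq.~(\ref{mono}), this
proves (c).

Now let $\mathcal D\ge0$. Multiplying a weight by a nondecreasing function raises its
mean, and multiplying by a nonincreasing function lowers it. Applied to
$\sigma_+^{1/2}$, this gives $r_B^2/\tau>\theta+\bar\xi\ge\theta$. Applied to
$F_A(\xi)/(-\xi)$, which is nonincreasing for $\xi<0$, it gives
$r_A^2/\tau\le3\theta/7$. Hence $Q>7/3$ everywhere, and eqs.~(\ref{mono},\ref{asym})
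prove (b).

In case (c), $Q(\theta)$ is algebraic and nonconstant on each side of $\theta=1/p$. It
therefore has finitely many critical values, as stated before Theorem 2.

\emph{The third observable.} For $\theta>1/p$, the support of $\rho_B$ avoids the
origin. Dropping the index $B$ on the moments, we have
\[
 \frac{d\ln\chi_B}{d\theta}=\frac32\frac{I^{(0)}}{I^{(1)}}
 -\frac{I^{(-1)}}{I^{(0)}}-\frac12\frac{I^{(-2)}}{I^{(-1)}}<0,
\]
since $I^{(0)}/I^{(1)}<I^{(-1)}/I^{(0)}<I^{(-2)}/I^{(-1)}$ by the Cauchy-Schwarz
inequality.

For $1<\theta\le1/p$, put $y=(\theta+\xi_2)/(\theta-1)\ge K>1$. Eq.~(\ref{IB}) gives
\[
 \chi_B=\frac{15}7\bigg[1-K\bigg(
 \frac{\sinh(\frac12\ln y)}{\sinh(\frac54\ln y)}\cdot
 \frac{y^{5/2}-1}{y^{5/2}-K}\bigg)^2\bigg].
\]
Both inner factors decrease with $y$, and $y$ decreases with $\theta$. So $\chi_B$ is
strictly decreasing for all $\theta>1$. It fixes $\theta$, and $r_B$ then fixes $\tau$.
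This proves (d). \hfill$\square$

\section*{Appendix B: The inverse problem for large condensates}

\emph{Preliminaries.} Let $c^2<ab$. The substitution
$u(\mathbf r)\to\Lambda u(\mathbf r/\Lambda)$ measures lengths in units of $\Lambda$
and $M_S$ in units of $\Lambda^5$. It replaces $\kappa_S$ by $\varepsilon\kappa_S$,
with $\varepsilon=\Lambda^{-4}$. A g.s.\ exists by the direct method. It can be taken
positive, and it is smooth and decays exponentially. The CGP read
\begin{equation}
 L_Su_S=0,\qquad L_S=-\varepsilon\kappa_S\Delta+\Omega_S,\qquad
 \Omega_S=s-\mu_S+(G\rho)_S.
\end{equation}
Positivity of $u_S$ gives
$\langle w,L_Sw\rangle=\varepsilon\kappa_S\int\rho_S|\nabla(w/u_S)|^2\ge0$. For any
competitor $\tilde u$, the excess of $E-\mu\cdot M$ over its value at $u$ is
\begin{equation}
 \sum_S\langle\tilde u_S,L_S\tilde u_S\rangle
 +\frac12\int(\tilde\rho-\rho)\cdot G(\tilde\rho-\rho).
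 \label{split}
\end{equation}
This is the splitting used in \cite{ans}. It shows that every positive solution is the
unique g.s.\ for its particle numbers, and hence is radial.

For a variation $w=(w_A,w_B)$, put $\eta_S=2u_Sw_S$ and
\[
 H=2\sum_S\langle w_S,L_Sw_S\rangle+\int\eta\cdot G\eta .
\]
This form is positive for $w\ne0$, and its operator has compact resolvent. The
implicit function theorem applies in the space of $w\in H^1$ with $rw\in L^2$. It
gives a solution depending smoothly on $\mu$ and $c$. This solution stays positive
because zero is a simple, isolated lowest eigenvalue of $L_S$. Its derivative along
$\delta\mu=h$ satisfies
\begin{equation}
 L_Sw_S+u_S(G\eta)_S=h_Su_S,\qquad H=\int h\cdot\eta .
 \label{lin}
\end{equation}
In particular, $\partial M/\partial\mu$ is positive definite, so the g.s.\ is also
smooth in $M$.

Let $T_S=\varepsilon\kappa_S\int|\nabla u_S|^2$ and $\psi=w_S/u_S$. Testing $L_Su_S=0$
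with $|w_S|=u_S|\psi|$ gives an inequality that we use twice:
\begin{equation}
 \int\Omega_S|\eta_S|
 =-2\varepsilon\kappa_S\int\big(|\psi||\nabla u_S|^2+u_S\nabla u_S\cdot\nabla|\psi|\big)
 \le2\sqrt{T_S\langle w_S,L_Sw_S\rangle}.
 \label{key}
\end{equation}

Let $\rho^0$ and $\lambda$ solve eq.~(\ref{KKT}) with the \emph{same} $\mu$ as the
g.s.\ of the CGP. Then
\begin{equation}
 \Omega_S=\lambda_S+\big(G(\rho-\rho^0)\big)_S.
 \label{Om}
\end{equation}
We write $\ell=\varepsilon^{1/3}$ and denote the $L^2$ norm by $\|\cdot\|$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $\varepsilon\le1$ and $M_A+M_B$ is
bounded, then $\mu_S$ and $r_S$ are bounded, and}
\begin{equation}
 T_S+\int\lambda_S\rho_S\le C\ell M_S,\qquad
 \|\rho-\rho^0\|^2+\int(1+s)|\rho-\rho^0|\le C\ell .
 \label{L1}
\end{equation}
\emph{The constants remain uniform as either $M_S$ tends to zero.}
\medskip

\emph{Proof.} A fixed trial state bounds $E$, and hence $\|\rho\|$. Testing $L_S\ge0$
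with a fixed function then gives $\mu_S\le C$. The vector $\rho^0$ is a projection, in
the metric $G$, onto the positive quadrant. It is therefore a Lipschitz function of
$(\mu_A-s,\mu_B-s)$, and it vanishes for $s\ge\max_S\mu_S$. Thus $\rho^0$ is uniformly
bounded, uniformly Lipschitz in $\mathbf r$, and supported in a fixed ball.

Fix a point $\mathbf r_0$, and put $\rho^*=\rho^0(\mathbf r_0)$ and $d=\rho-\rho^*$.
Let $\zeta$ be a cutoff that equals $1$ within distance $\ell$ of $\mathbf r_0$ and
$0$ beyond $2\ell$, with $|\nabla\zeta|\le C/\ell$. We use a localized test function
of Brezis-Oswald type \cite{brezis}. Since
$\Omega_S=\varepsilon\kappa_S\Delta u_S/u_S$,
\begin{align*}
 \int\zeta^4d_S\Omega_S
 &=-\varepsilon\kappa_S\int\Big[\zeta^4|\nabla u_S|^2\frac{\rho_S+\rho_S^*}{\rho_S}
 +4\zeta^3\frac{d_S}{u_S}\nabla\zeta\cdot\nabla u_S\Big]\\
 &\le4\varepsilon\kappa_S\int\zeta^2|\nabla\zeta|^2\frac{d_S^2}{\rho_S+\rho_S^*}
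 \le C\ell\int\zeta^2|d|.
\end{align*}
If $\rho_S^*=0$, then $d_S\lambda_S\ge0$. Otherwise $\lambda_S(\mathbf r_0)=0$, so
$\lambda_S\le C\ell$ on the support of $\zeta$. Eq.~(\ref{Om}) therefore gives
$d\cdot\Omega\ge d\cdot Gd-C\ell|d|$ there. It follows that
$\|\zeta^2d\|\le C\ell^{5/2}$. Hence $\rho-\rho^0$ has $L^2$ norm at most
$C\ell^{5/2}$ on every cube of side $\ell$.

On such a cube, the Gagliardo-Nirenberg inequality reads
\[
 \|v^2\|\le C\big(\|v\|^{1/2}\|\nabla v\|^{3/2}+\ell^{-3/2}\|v\|^2\big).
\]
Use $\ell^{5/2}=\varepsilon^{3/4}\ell^{1/4}$ and Young's inequality, and sum over the
cubes. For any $t>0$ this gives
\begin{equation}
 \int|\rho-\rho^0|v^2\le t\varepsilon\|\nabla v\|^2+C_t\ell\|v\|^2.
 \label{form}
\end{equation}
Insert eqs.~(\ref{Om},\ref{form}), with $t$ small, into
$\langle u_S,L_Su_S\rangle=0$. This proves the first bound in eq.~(\ref{L1}). As
$\lambda_S\ge s-\mu_S-C$, it also gives $r_S^2-\mu_S\le C$, so $r_S$ and $\mu_S$ are
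bounded.

On any fixed ball, the estimate on cubes gives $\int|\rho-\rho^0|\le C\ell$. Outside a
large fixed ball, $\rho^0=0$ and $\lambda_S\ge(1+s)/2$. These facts give the weighted
$L^1$ bound. Finally,
$\|\rho-\rho^0\|^2\le\int|\rho-\rho^0|(|\rho|+|\rho^0|)\le C\ell$ by eq.~(\ref{form})
and the $L^1$ bound. \hfill$\square$

\medskip
Let $\Phi_\varepsilon(M)=(r_A^2,r_B^2)$, and let $\Phi_0$ be the same map under the
TFA.

\medskip\noindent\textbf{Lemma 2.} \emph{On compact subsets of $(0,\infty)^2$,
$\Phi_\varepsilon\to\Phi_0$ in $C^1$, and $|\Phi_\varepsilon-\Phi_0|\le C\ell$.}
\medskip

\emph{Proof.} Take any sequence with $\varepsilon\to0$ and $M$ converging in
$(0,\infty)^2$. By Lemma 1 and the uniqueness of the TFA g.s., $\mu$ converges to the
TFA chemical potential $\bar\mu$ of the limit. Also, $\rho$ converges in $L^2$ to the
TFA profile $\bar\rho$, and $\lambda$ converges uniformly to the corresponding
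$\bar\lambda$.

By Appendix A, exactly one of $\bar\rho_S$ and $\bar\lambda_S$ is positive for each
$S$, apart from finitely many values of $r$. Away from these values, the derivative
$\bar\eta$ of the TFA profile along $\delta\mu=h$ is the unique solution of
\begin{equation}
 (G\bar\eta)_S=h_S\ \text{ where }\bar\rho_S>0,\qquad
 \bar\eta_S=0\ \text{ where }\bar\lambda_S>0.
 \label{lin0}
\end{equation}
By dominated convergence, the TFA moments are $C^1$ in $\mu$. Moreover,
$\int h\cdot\bar\eta=\int\bar\eta\cdot G\bar\eta>0$ for $h\neq0$, so
$\partial M/\partial\mu$ is invertible under the TFA too. Thus $\Phi_0$ is $C^1$, and
Lemma 1 gives $|\Phi_\varepsilon-\Phi_0|\le C\ell$.

Now let $\eta$ solve eq.~(\ref{lin}) with $h$ fixed.
Eqs.~(\ref{key},\ref{Om},\ref{L1}) give
\begin{equation}
 \int\lambda_S|\eta_S|\le\sqrt{2T_SH}+C\|\rho-\rho^0\|\,\|\eta\|\le C\sqrt{\ell H}.
 \label{tail}
\end{equation}
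Together with $\|\eta\|\le C\sqrt H$, this yields $\int(1+s)|\eta|\le C\sqrt H$. Since
$H=\int h\cdot\eta$, we conclude that $H\le C$.

So $\eta$ is bounded in $L^2$. By eq.~(\ref{tail}), the part of $\int(1+s)|\eta|$
outside a fixed ball tends to zero, and every weak limit satisfies the second
condition of eq.~(\ref{lin0}). Next, test eq.~(\ref{lin}) with $u_S\varphi$, where
$\varphi\in C_c^\infty$. We obtain
\[
 \Big|\int\rho_S\varphi\,(h-G\eta)_S\Big|
 \le\langle w_S,L_Sw_S\rangle^{1/2}
 \Big(\varepsilon\kappa_S\int\rho_S|\nabla\varphi|^2\Big)^{1/2}\to0.
\]
Every weak limit therefore satisfies the first condition as well, and equals
$\bar\eta$. Hence the $\mu$-derivatives of $M_S$ and of $\int s\rho_S$ converge to
their TFA values. The chain rule gives convergence of the Jacobian of
$\Phi_\varepsilon$. The sequence was arbitrary, so the convergence is locally uniform.
\hfill$\square$

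\medskip
\emph{Proof of Theorem 2.} Consider a sequence of data with $r_A\to\infty$ and $Q$
converging to a regular ratio. We first show that no solutions escape to extreme
particle numbers. For a sequence of solutions, choose
$\Lambda=\max\{1,(M_A+M_B)^{1/5}\}$. Lemma 1 gives $r_A\le C\Lambda$, so
$\varepsilon\to0$ and eventually $M_A+M_B=1$ in the new units. Pass to a subsequence
along which $M$ and $\mu$ converge.

Suppose that $M_B\to0$. Then $\bar\rho_B=0$, $\bar\rho_A=(\bar\mu_A-s)_+/a$, and
$r_A^2\to3\bar\mu_A/7>0$. The function
\[
 \bar\lambda_B=s-\bar\mu_B+\frac ca(\bar\mu_A-s)_+
\]
is nonnegative and has slopes $1-c/a$ and $1$. Hence $\bar\lambda_B\ge|s-s_*|/C$, where
$s_*=0$ for $c<a$ and $s_*=\bar\mu_A$ for $c>a$. The first bound of eq.~(\ref{L1}),
divided by $M_B$, gives $r_B^2\to s_*$. So $Q\to0$ if $c<a$, and $Q\to7/3$ if $c>a$.
If instead $M_A\to0$, the same argument with $c<b$ gives $Q\to\infty$. None of these
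limits is regular.

It follows that, in the units $\Lambda=r_A$, all solutions of
$\Phi_\varepsilon(M)=(1,Q)$ lie in a compact subset of $(0,\infty)^2$. By Appendix A,
the same is true for $\Phi_0$. The map $\Phi_0$ is homogeneous of degree $2/5$, so its
Jacobian is invertible exactly where $dQ/d(M_B/M_A)\ne0$. The limiting data thus have
finitely many TFA solutions, all nondegenerate.

By Lemma 2 and the inverse function theorem, the equations $\Phi_\varepsilon=(1,Q)$ and
$\Phi_0=(1,Q)$ each eventually have exactly one solution near each of these points, and
no others. Corresponding solutions differ by $O(\ell)=O(r_A^{-4/3})$. Since the
sequence of data was arbitrary, $R$ and $C$ can be chosen uniformly on the compact set.
\hfill$\square$

\section*{Appendix C: Uniqueness at all particle numbers}

Put $f_A=a\rho_A$ and $f_B=b\rho_B$. Species $A$ feels the potential
$V=s+(c/b)f_B$, and species $B$ feels $V=s+(c/a)f_A$. For one species at a time, we
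measure lengths in units of $\kappa_S^{1/4}$ and energies in units of
$\kappa_S^{1/2}$. This leaves the $s$-derivatives $V_s$ and $f_s$ unchanged. After
shifting the energy so that $V(0)=0$, and normalizing $u$ so that $u^2=f$, the equation
becomes
\begin{equation}
 Lu=0,\qquad L=-\Delta+V+f-\mu.
 \label{one}
\end{equation}
All constants in this Appendix are absolute.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $V$ be smooth and radial, with
$1/2\le V_s\le3/2$. For the g.s.\ of eq.~(\ref{one}), at any particle number, the
functions $q=-u_s/u$ and $j=-f_s=2fq$ satisfy $0\le4q^2\le3/2$ and $0\le j\le12$.}
\medskip

\emph{Proof.} Rearrangement and uniqueness give $q\ge0$. Eq.~(\ref{one}) is the
Riccati equation
\[
 4s(q^2-q_s)-6q=V+f-\mu.
\]
The function $q$ is bounded. Otherwise it would reach a value beyond which
$q_s\ge q^2/2$, and it would blow up at a finite $s$. Differentiating, we obtain
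\begin{equation}
 4sq_{ss}+10q_s-8sqq_s=\frac{4(s^{5/2}fq_s)_s}{s^{3/2}f}=4q^2+j-V_s.
 \label{q}
\end{equation}

Suppose that $q_s>0$ at some $s_0>0$, and mark values there by the index $0$. Let $s_1$
be the next zero of $q_s$, or $\infty$ if there is none. In the latter case
$s^{5/2}fq_s\to0$ along a sequence, since $q$ is bounded. Integrating eq.~(\ref{q})
gives
\begin{equation}
 0<4s_0^{5/2}f_0\,q_s(s_0)\le\big(\tfrac32-4q_0^2\big)\int_{s_0}^{s_1}s^{3/2}f\,ds.
 \label{q2}
\end{equation}
So $q$ can increase only where $4q^2<3/2$. If $4q(0)^2>3/2$, eq.~(\ref{q}) would give
$q_s(0)>0$, a contradiction. Hence $4q^2\le3/2$ everywhere.

The function $j$ tends to zero at infinity, so it has a positive maximum at some
$s_0\ge0$. If $s_0>0$, then $q_s=2q^2$ and $q_{ss}\le8q^3$ at this point. If $s_0=0$,
then $q_s\le2q^2$. In both cases eq.~(\ref{q}) gives
\[
 j_0\le\tfrac32+16q_0^2(1+t),\qquad t=s_0q_0.
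\]
For $t\le3/4$ this is at most $12$. For $t>3/4$, use
\[
 s^{3/2}f\le s_0^{3/2}f_0\exp\big[-(2q_0-\tfrac{3}{2s_0})(s-s_0)\big]
 \quad\text{on }(s_0,s_1).
\]
Eq.~(\ref{q2}) then yields $4q_0^2(4t-2)\le3/2$. Thus
$j_0\le\frac32+6(1+t)/(4t-2)\le12$. \hfill$\square$

\medskip
To apply this to the coupled system, assume $|c|\le a/24$. Start from $f_B=0$ and
minimize alternately over $A$ and $B$, at the prescribed particle numbers. By induction
and Lemma 3, every iterate satisfies $0\le-\partial_sf_S\le12$.

Let $\rho$ and $\rho'$ be one-species minimizers with the same particle number and the
same strength $g$, in potentials $V$ and $V'$. Adding the two corresponding identities
(\ref{split}) gives $g\|\rho-\rho'\|\le\|V-V'\|$. One cycle of the iteration is
therefore an $L^2$ contraction with factor $c^2/(ab)$, and the iterates converge to the
g.s. The derivative bounds pass to the limit. Hence, in the g.s., both potentials
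satisfy
\begin{equation}
 |V_s-1|\le\delta\equiv12|c|/a.
 \label{del}
\end{equation}

Now vary the particle numbers. For each species, write $M=\int f$ and
$\eta=\delta f=2uw$. Let $h$ be the variation of $\mu$, and let $W$ be the variation of
the potential produced by the other species. Then
\begin{equation}
 Lw+u(\eta+W)=hu.
 \label{w}
\end{equation}
Decompose $\eta=\nu f+\eta_\perp$ with $\int\eta_\perp=0$. The variation of the mean
square radius is $M^{-1}\int s\eta_\perp$. With $P=2\langle w,Lw\rangle\ge0$, pairing
eq.~(\ref{w}) with $2w$ gives
\begin{equation}
 P+\|\eta\|^2+\int W\eta=h\nu M.
 \label{en}
\end{equation}
In particular, $\|\eta\|\le\|W\|$ if $\nu=0$.

\medskip\noindent\textbf{Lemma 4.} \emph{There are absolute constants $\delta_0>0$ and
$C_*\ge1$ such that, if $\delta\le\delta_0$ and $\int s\eta_\perp=0$, then
$\|\eta\|\le C_*\|W\|$.}
\medskip

\emph{Proof.} Put
\[
 g=u+\mathbf r\cdot\nabla u,\qquad Z=2ug=2f+\mathbf r\cdot\nabla f,\qquad
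 \tilde V=2V+2sV_s.
\]
Differentiating the equation satisfied by $tu(t\mathbf r)$ at $t=1$ gives
$Lg+uZ=(2\mu-\tilde V)u$. Pairing this with $u$ gives
$\int(2\mu-\tilde V)f=\int fZ=\frac12\|f\|^2$. Now pair it with $2w$, pair
eq.~(\ref{w}) with $2g$, and subtract. As $\int Z=-M$, the result is
\begin{equation}
 \tfrac12\nu\|f\|^2+hM+\int ZW=\int\tilde V\eta_\perp .
 \label{dil}
\end{equation}
Let $X^2=\frac12\nu^2\|f\|^2+P+\|\eta\|^2$. Multiply eq.~(\ref{dil}) by $\nu$, and use
eq.~(\ref{en}), $\int s\eta_\perp=0$ and $|\tilde V-4s|\le4\delta s$. This gives
\begin{equation}
 X^2\le\|W\|\big(\|\eta\|+|\nu|\,\|Z\|\big)+4\delta|\nu|\int s|\eta_\perp|.
 \label{X}
\end{equation}
We will show that
\begin{equation}
 \|Z\|\le C\|f\|,\qquad \int s|\eta_\perp|\le C\|f\|\,(X+\|W\|).
 \label{claim}
\end{equation}
Eq.~(\ref{X}) then becomes $X^2\le C\|W\|X+C\delta X(X+\|W\|)$, which proves the lemma
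for small $\delta$.

\emph{Large $\mu$.} Test $L\ge0$ with a normalized bump supported in $s\le\mu/4$, where
$V\le3\mu/8$. We get
\[
 \mu\le C/\mu+3\mu/8+C\mu^{-3/4}\|f\|.
\]
So $\mu^{7/4}\le C\|f\|$ once $\mu$ exceeds an absolute constant $\mu_*$. Let
$T=\|\nabla u\|^2$. The set $\{V<2\mu\}$ has volume $O(\mu^{3/2})$, and so
\[
 T+\int Vf+\|f\|^2=\mu M\le\tfrac12\int Vf+C\mu^{7/4}\|f\|.
\]
Therefore $T+\int sf\le C\|f\|^2$. Lemma 3 and an integration by parts give
\[
 \|\mathbf r\cdot\nabla f\|^2=4\int s^2j^2\le48\int s^2j=120\int sf\le C\|f\|^2.
\]
By eq.~(\ref{key}), $\int(V-\mu)|\eta|\le\sqrt{2TP}$. Splitting again at $V=2\mu$, we
find
\[
 \int s|\eta|\le C\sqrt{TP}+C\mu^{7/4}\|\eta\|\le C\|f\|X.
\]
Since also $|\nu|\int sf\le C\|f\|X$, eq.~(\ref{claim}) follows.

\emph{Bounded $\mu$.} Let $\mu\le\mu_*$. Eq.~(\ref{one}) at the origin gives
$f\le f(0)\le\mu_*$. The potentials $V+f$ lie between $s/2$ and $3s/2+\mu_*$, and they
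are uniformly Lipschitz in $s$. They belong to a uniformly confining family that is
compact under locally uniform convergence. On this family the eigenvalues are
continuous and the lowest one is simple. Hence the spectral gap of $L$ is at least
$1/C$.

For $\phi=u/\sqrt M$, comparison of heat kernels gives
\[
 \phi\le e^{\mu_*}e^{\Delta-s/2}\phi\le Ce^{-s/C},
\]
where the last step uses the Gaussian kernel of the oscillator and $\|\phi\|=1$. It
follows that $\|f\|\ge M/C$, $\|sf\|\le CM$ and $\|su\|\le C\sqrt M$. As
$|\mathbf r\cdot\nabla f|=4sqf\le4sf$, the first bound of eq.~(\ref{claim}) holds.

For the second bound, write $\eta_\perp=2uw_\perp$, where $w_\perp=w-\nu u/2$ is
orthogonal to $u$. The gap and eq.~(\ref{w}) give
\[
 \|w_\perp\|\le C\|u(\eta+W)\|\le C\sqrt M(X+\|W\|).
\]
Thus $\int s|\eta_\perp|\le2\|su\|\|w_\perp\|\le C\|f\|(X+\|W\|)$. \hfill$\square$

\medskip
\emph{Proof of Theorem 3.} Choose $c_*=\min\{1/24,\ \delta_0/12,\ 1/(2C_*)\}$. Bounds
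of the form $\|\eta\|\le C_*\|W\|$ do not depend on the units. By Lemma 4 and
eq.~(\ref{en}), a variation that leaves $r_A$ or $N_A$ stationary satisfies
\[
 \|\delta f_A\|\le C_*\frac{|c|}{b}\|\delta f_B\|\le\tfrac12\|\delta f_B\|.
\]
The same holds with the species interchanged. Suppose that a variation leaves one of
$r_A,N_A$ and one of $r_B,N_B$ stationary. Then $\delta f_A=\delta f_B=0$, and so
$\delta N_A=\delta N_B=0$. Therefore neither the determinant nor a diagonal entry of
$\partial(r_A^2,r_B^2)/\partial(N_A,N_B)$ can vanish.

At $c=0$ this matrix is diagonal, with $W=0$ and $\tilde V=4s$. Eq.~(\ref{en}) shows
that $h$ has the sign of $\nu$, and eq.~(\ref{dil}) then shows that the diagonal entries
are positive. By continuity in $c$, all principal minors are positive for
$|c|\le c_*a$ and all $N_A,N_B>0$.

The theorem of Gale and Nikaid\^o \cite{gale} states that a differentiable map on a
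closed rectangle is one-to-one if all principal minors of its Jacobian are positive
everywhere. Any two points of $(0,\infty)^2$ lie in such a rectangle, which completes
the proof. \hfill$\square$

\end{document}
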